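# The minimal width of a $D_1'\bar D^*$ molecular state and $Z^+(4430)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how narrow an isovector $D_1'\bar D^*$ molecule can be when the $D_1'$ self-energy and the on-shell pion exchange are kept to all orders. In the static limit we prove that a region of the unphysical sheet is free of poles for every short-range potential, every $J^P$ and both $G$ parities, and that the boundary of this region is optimal. With the fixed pion vertex of the meson exchange model, the boundary lies at about 0.63 times the $D_1'$ width, up to a phase space factor. For the measured $D_1'$ width, a pole at 4433 MeV must be broader than 200 MeV. The S-wave $D_1'\bar D^*$ states proposed for $Z^+(4430)$ and their bottom analogs are broader than 160 MeV if they exist at all. With the energy-dependent chiral vertex they are broader than 100 MeV. With exact recoil we prove a bound on the spectral density, which limits the molecular fraction of a narrow peak.

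## I. Introduction

The charged structure $Z^+(4430)$ was discovered by Belle in the $\psi'\pi^+$ spectrum, with a mass near 4433 MeV and a width near 44 MeV [1]. LHCb later established $J^P=1^+$ [2], and its most recent analysis gives [3]

$$M_Z=4452\pm16^{+55}_{-33}\ {\rm MeV},\qquad \Gamma_Z=174\pm19^{+83}_{-20}\ {\rm MeV}.$$

Liu, Liu, Deng and Zhu [4] studied the molecular interpretation with pion and $\sigma$ exchange. They found S-wave $D_1'\bar D^*$ bound states with $J^P=0^-,1^-,2^-$, together with bottom analogs. They treated the $D_1'$ as stable, and left open whether its large width allows such molecules to form.

Close, Downum and Thomas extended this picture to other isospin and charge conjugation channels [5]. Filin *et al.* then included the $D_1'$ width and the three-body cut. They showed numerically that the isoscalar $1^{--}$ signal produced by pion exchange disappears [6]. Line shapes with an unstable constituent were analysed in Ref. [7]. Recently Cheng *et al.* found three isovector P-wave $D_1'\bar D^*$ poles, with widths of 252–283 MeV, for a particular one-boson-exchange potential [8]. A treatment with explicit pions has also been developed for $D^*$ and $B^*$ constituents [9].

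These calculations use specific interactions. Since the short-range force is unknown, they do not tell us whether another force could give a narrow state. To our knowledge, no bound on the pole position valid for all such forces has been given.

The golden rule does not supply one. The pion waves from the two constituents interfere, as in Dicke's two-atom problem [10] and in $X(3872)$ decays [11], and at first order this lowers an isovector width by at most one third. But the $D_1'$ width is comparable to the energy released in its decay. At a pole the pion momentum is complex, so the exchange potential grows exponentially with distance, an effect known for two fixed emitters [12]. We will see that poles can violate the first-order bound, and we find the bound that replaces it.

Our method combines exterior complex scaling [13] with a numerical range estimate. Such estimates were used for ordinary Schrödinger resonances in Ref. [14]. Here the contour is chosen so that the strength of the short-range force, the angular momentum and the binding energy all drop out.

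Sections II and III set up the couplings and the wave equation. Section IV proves the bound and its optimality, and Section V evaluates it. Section VI treats the bottom and isoscalar systems, and Section VII includes the recoil. We conclude in Section VIII.

## II. The effective Lagrangian and coupling constants

The transition $D_1'\to D^*\pi$ is described by [15]

$$\mathcal L=ih\,{\rm Tr}[S_b\,\gamma_\mu A^\mu_{ba}\gamma_5\bar H_a]+h.c. \tag{1}$$

Here $H$ and $S$ are the $(0^-,1^-)$ and $(0^+,1^+)$ doublets, and $A^\mu$ is the axial pion field. In the heavy quark limit the pion is emitted in an S-wave and the meson polarization is unchanged. With $q_0=m_{D_1'}-m_{D^*}$, the width summed over charge states is

$$\Gamma(D_1')=2\gamma\sqrt{q_0^2-m_\pi^2},\qquad \gamma=Cq_0^2,\qquad C=\frac{3h^2}{8\pi f_\pi^2}. \tag{2}$$

We take $f_\pi=132$ MeV, $m_\pi=135$ MeV and $m_{D^*}=2008.35$ MeV as in Ref. [4]. The values $h=0.56$ and $0.84$ used there, with $m_{D_1'}=2427$ MeV, give $\gamma=0.38$ and $0.85$. The present averages $m_{D_1'}=2412$ MeV and $\Gamma(D_1')=314\pm29$ MeV [16] give $\gamma=0.41\pm0.04$.

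## III. Derivation of the retarded pion exchange potential

### A. The wave equation

Let $z$ be the energy measured from $2m_{D^*}$, and let $k=\sqrt{z^2-m_\pi^2}$. In the static limit one neglects the recoil of the heavy mesons while the pion is in flight. An excited meson at $\mathbf x_j$ then radiates a pion wave proportional to

$$\tau_j^a\,\frac{e^{ik|\mathbf x-\mathbf x_j|}}{|\mathbf x-\mathbf x_j|}.$$

This wave can be absorbed in two ways, as in the two-centre scattering problem [17].

1. It can be absorbed by the same meson, with isospin factor $\boldsymbol\tau_j^2=3$. Near the source the wave is $1/|\mathbf x-\mathbf x_j|+ik$. The first term renormalizes the mass. The second gives the self-energy $-igk$, and Eq. (2) requires $g=\gamma$ at $z=q_0$.
2. It can be absorbed by the other meson, with $\boldsymbol\tau_1\cdot\boldsymbol\tau_2=1$ for $I=1$. This gives $-(g/3)Pe^{ikr}/r$. The operator $P$ moves the excitation from one meson to the other. It is Hermitian, with eigenvalues $\eta=\pm1$.

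The wave function of the $D_1'\bar D^*$ and $D^*\bar D_1'$ components therefore obeys

$$\Big[-\frac{\nabla^2}{2M_r}+U+\Delta-z-igk-\frac g3\,P\,v(r)\Big]\psi=0 . \tag{3}$$

Here $M_r$ is the reduced mass, $\Delta$ is a real constant that fixes the $D_1'$ mass, and $U$ contains all other interactions. We consider two forms of the vertex:

$$\text{fixed:}\quad g=\gamma,\quad v=\frac{e^{ikr}}r;\qquad\qquad \text{chiral:}\quad g=Cz^2,\quad v=\frac{e^{ikr}-F(r)}r . \tag{4}$$

The fixed vertex is that of Ref. [4], and its cutoff terms are part of $U$. For $z=q_0$ and $\eta=-1$, the real part of the last term in Eq. (3) is $h^2q_0^2\cos(kr)/(8\pi f_\pi^2r)$. This is the crossed pion potential that binds the states of that paper.

For the chiral vertex the coefficient of $1/r$ is complex, so we keep explicit a real regulator with $F(0)=1$.

We assume the following about $U$, for some radius $R$.

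* For $r<R$, $U$ is any Hermitian, rotationally invariant interaction that is at most as singular as $1/r$, or has hard walls. It may have any strength and spin dependence, and it may be nonlocal within this region. An absorptive part, describing channels such as $\psi'\pi$, may be added.
* For $r>R$, $U$ is local. In the sector $0\le{\rm Im}\,r\le t_0({\rm Re}\,r-R)$ it is analytic, decays exponentially, and satisfies $\|U\|\le u_0$.

For $r>R$ we count the term containing $F$ as part of $U$. Thus $v=e^{ikr}/r$ there for both vertices.

### B. Poles on the unphysical sheet

We continue Eq. (3) from the upper half-plane through the real axis above the three-body threshold, and write

$$z=E-\frac i2\Gamma,\qquad k=a-ib,\qquad \beta=\frac ba,\qquad w={\rm Re}(gk)-\frac\Gamma2 . \tag{5}$$

The real and imaginary parts of $z^2=k^2+m_\pi^2$ give

$$\xi\equiv\frac{\Gamma}{2a}=\frac bE,\qquad a^2=E^2-\frac{m_\pi^2}{1+\xi^2}. \tag{6}$$

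Hence $k_0\le a<E$, where $k_0=\sqrt{E^2-m_\pi^2}$. At fixed $E$ the width increases with $\xi$.

The relative momentum $\kappa$ satisfies $\kappa^2=2M_r(z-\Delta+igk)$, so that ${\rm Im}\,\kappa^2=2M_rw$. We work in the region $\mathcal D$ that is reached from the real axis with $w>0$. There $\kappa$ stays in the first quadrant.

For $b>0$ the potential $v$ grows along the real axis. It decays along any ray from $R$ with slope $t>\beta$, and so does $e^{i\kappa r}$. The Jost solutions defined on such a ray are analytic in $z$ and coincide with the usual ones for ${\rm Im}\,z>0$ [13,18]. A pole in $\mathcal D$ is therefore a value of $z$ for which Eq. (3) has a nonzero solution that is regular at the origin and decays along the ray.

## IV. The pole-free region

### A. An identity on a complex contour

Suppose that $z\in\mathcal D$ is a pole and that $\beta<t_0$. At fixed $J^P$ the radial functions form a finite vector $u(r)$, with

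$$-\frac{u''}{2M_r}+Qu=0,\qquad Q=\frac{\mathbf L^2}{2M_rr^2}+U+\Delta-z-igk-\frac g3Pv . \tag{7}$$

Choose a length $\ell>0$ and a slope $t$ with $\beta<t\le t_0$. Define the contour $r=x+iy(x)$ by $y(0)=0$ and

$$y'(x)=\begin{cases}0,&x\le R,\\ t(x-R)^2/\ell^2,&R\le x\le R+\ell,\\ t,&x\ge R+\ell.\end{cases} \tag{8}$$

Let $s$ be the arc length and $\theta=\arctan y'$, so that $d/dr=e^{-i\theta}d/ds$. A dot will denote $d/ds$.

We multiply Eq. (7) by $u^\dagger$ and integrate with the real measure $ds$. The boundary terms vanish, and an integration by parts gives

$$\int ds\,\Big\{\frac{e^{-2i\theta}}{2M_r}\big(|\dot u|^2-i\dot\theta\,u^\dagger\dot u\big)+u^\dagger Qu\Big\}=0 .$$

Minus the imaginary part of this equation is

$$\begin{aligned}0=\int ds\,\Big\{&\frac{\sin2\theta\,|\dot u|^2+\dot\theta\,{\rm Re}(e^{-2i\theta}u^\dagger\dot u)}{2M_r}-{\rm Im}\Big(\frac1{r^2}\Big)\frac{u^\dagger\mathbf L^2u}{2M_r}\\ &-{\rm Im}(u^\dagger Uu)+w|u|^2+\frac13{\rm Im}(gv)\,u^\dagger Pu\Big\}.\end{aligned} \tag{9}$$

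We estimate the terms in turn.

*The kinetic term.* It vanishes for $x<R$ and is nonnegative for $x>R+\ell$. In between, completing the square shows that it is at least $-\dot\theta^2|u|^2/(8M_r\sin2\theta)$. Since $\dot\theta=y''\cos^3\theta$ and $\sin2\theta=2y'\cos^2\theta$,

$$\frac{\dot\theta^2}{8M_r\sin2\theta}\le\frac{y''^2}{16M_ry'}=\frac{t}{4M_r\ell^2}. \tag{10}$$

*The centrifugal term.* The contour lies in the first quadrant, so ${\rm Im}(1/r^2)\le0$. This term is nonnegative in every partial wave.

*The short-range force.* On $x<R$ a Hermitian $U$ contributes zero and an absorptive part contributes a nonnegative amount. For $x>R$ the term is at least $-u_0|u|^2$.

*The pion exchange.* We have $|u^\dagger Pu|\le|u|^2$. For $x\le R$, the factor $|{\rm Im}(gv)|$ is bounded by

$$S_{\rm in}=\sup_{0<r\le R}\big|{\rm Im}[g\,v(r)]\big| . \tag{11}$$

For $x>R$ we have $|v|\le e^{bx-ay}/x$. This expression decreases beyond $R+\ell$, because $t>\beta$. Between $R$ and $R+\ell$ it is at most the convex function $e^{bx}/x$. Hence $|gv|$ is bounded for $x>R$ by

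$$S_{\rm out}=|g|\max\Big\{\frac{e^{bR}}R,\ \frac{e^{b(R+\ell)}}{R+\ell}\Big\}. \tag{12}$$

If $w$ exceeds the sum of the negative contributions on each part of the contour, Eq. (9) forces $u=0$. Since $t$ may be taken arbitrarily close to $\beta$, we have proved the following.

**Theorem 1.** *Let $z\in\mathcal D$ and $\beta<t_0$. Suppose that*

$$w>\frac13S_{\rm in} \tag{13}$$

*and that, for some $\ell>0$,*

$$w>\frac13S_{\rm out}+u_0+\frac{\beta}{4M_r\ell^2}. \tag{14}$$

*Then $z$ is not a pole of Eq. (3), for any admissible $U$, any $J^P$ and either $G$ parity.*

### B. Optimality

Let $z_0\in\mathcal D$ satisfy

$$w+\frac\eta3\,{\rm Im}[g\,v(r_0)]=0 \tag{15}$$

for some $\eta=\pm1$ and $0<r_0<R$. We show that $z_0$ is a limit of poles of admissible potentials.

Define $K(z)=z-\Delta+igk+(\eta/3)g\,v(r_0)$. Equation (15) says that $K(z_0)$ is real. Take the S-wave with $P=\eta$, put hard walls at $r_0$ and $r_0+\epsilon$, and between them set

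$$U=K(z_0)-\frac{\pi^2}{2M_r\epsilon^2}.$$

The kinetic energy plus $U$ has the lowest eigenvalue $K(z_0)$, separated from the others by a gap of order $\epsilon^{-2}$. The remaining perturbation, $-(\eta/3)g[v(r)-v(r_0)]$, is analytic in $z$ and is $O(\epsilon)$ uniformly near $z_0$.

The pole condition is therefore $K(z)=K(z_0)+O(\epsilon)$, with an analytic error term. Since $K$ is not constant, Hurwitz's theorem gives a root $z_\epsilon\to z_0$.

Thus the boundary of condition (13) cannot be moved whenever the supremum (11) is attained inside the interval. The construction also shows that some limit on the range is necessary. If $r_0$ is unrestricted, $e^{br_0}\sin(ar_0)/r_0$ takes every real value, and Eq. (15) can be solved at any point of $\mathcal D$ with $\Gamma>0$.

### C. The boundary for the fixed vertex

For $g=\gamma$ we have ${\rm Im}(gv)=\gamma e^{br}\sin(ar)/r$. Define

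$$\Phi(\beta)=\max_{0\le x\le\pi}\,e^{\beta x}\,\frac{\sin x}{x}.$$

Choosing $x=3\beta$, and using $\sin x/x\le e^{-x^2/6}$ on $[0,\pi]$, we get for $\beta\le0.36$

$$e^{3\beta^2}\,\frac{\sin3\beta}{3\beta}\le\Phi(\beta)\le e^{3\beta^2/2}. \tag{16}$$

For $\pi/a\le r\le R$, convexity bounds $e^{br}/r$ by the larger of $ae^{\beta\pi}/\pi$ and $e^{bR}/R$. The first is less than $a$ when $\beta\le0.36$. Therefore $S_{\rm in}\le\max\{\gamma a\Phi,S_{\rm out}\}$.

It follows that, wherever Eq. (14) holds, a pole must satisfy

$$\boxed{\ \Gamma\ \ge\ 2\gamma a\Big[1-\frac{\Phi(\beta)}3\Big]=\Big[1-\frac{\Phi(\beta)}3\Big]\frac a{a_1}\,\Gamma_1\ } \tag{17}$$

Here $\Gamma_1=2\gamma a_1$ and $a_1$ are the values of $\Gamma$ and $a$ at the pole of an isolated $D_1'$, which solves $z-\Delta+i\gamma k=0$.

By Section IV B, equality is approached for $\eta=-1$ and $r_0\approx3\beta/a$, which is about 0.4 fm. For $\beta\to0$ the bracket tends to the golden rule value $2/3$. For the $D_1'$ one has $\beta\approx0.27$ on the boundary, and the bracket is 0.63. The golden rule bound is thus violated by some poles.

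## V. Numerical results

All numbers below are evaluations of the elementary expressions given. We use

$$R=2\ {\rm fm},\quad \ell=1\ {\rm fm},\quad t_0=0.3,\quad u_0\le9\ {\rm MeV},\quad M_r\ge1\ {\rm GeV}. \tag{18}$$

The force inside 2 fm is therefore unrestricted.

The $D_1'\bar D^*$ potentials of Ref. [4] belong to this class. Their remaining terms have the form $r^ne^{-\alpha r}$ with $n\le2$, and in the sector each has its largest modulus at $r=R$. In the least favourable case, $h=0.84$ and $\Lambda=0.7$ GeV, these moduli add up to about 5 MeV. Of this, 3.5 MeV comes from the cutoff terms of the crossed pion exchange.

### A. Fixed vertex

Let $\gamma\ge\gamma_0$, and suppose that $\xi\le\xi_0$. Equation (6) gives $b\le\xi_0E$ and $\beta\le\xi_0E/k_0$. The latter is largest at the lower end of the energy range, where we denote it by $\beta_0$.

By Eq. (16), the bound (17) is violated if

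$$\xi_0<\xi_1\equiv\gamma_0\Big(1-\tfrac13e^{3\beta_0^2/2}\Big).$$

To check Eq. (14), define

$$N(E)=(\gamma_0-\xi_0)k_0-\frac{\gamma_0}3\max\Big\{\frac{e^{\xi_0ER}}R,\ \frac{e^{\xi_0E(R+\ell)}}{R+\ell}\Big\}. \tag{19}$$

When $N>0$, the quantity $w-S_{\rm out}/3$ increases with $\gamma$ and is at least $N(E)$. The function $N$ is concave, so it suffices to evaluate it at the two ends of the range.

**Table I.** Verification of the conditions of Theorem 1. Energies are in MeV.

| $\gamma_0$ | Range of $E$ | $\xi_0$ | $\beta_0$ | $\xi_1$ | $N$ at the two ends | $u_0+\beta_0/(4M_r\ell^2)$ |
|---|---|---|---|---|---|---|
| 0.35 | 300–600 | 0.220 | 0.247 | 0.222 | 12.3, 18.9 | $<11.5$ |
| 0.41 | 380–500 | 0.255 | 0.273 | 0.257 | 15.8, 12.1 | $<11.7$ |

Both conditions hold in both rows, so no pole has $\xi\le\xi_0$. With $M_Z=2m_{D^*}+E$, every pole satisfies

$$\begin{aligned}\Gamma&>0.44\sqrt{E^2-m_\pi^2}&&\text{for }\gamma\ge0.35,\quad 4317\le M_Z\le4616\ {\rm MeV},\\ \Gamma&>0.51\sqrt{E^2-m_\pi^2}&&\text{for }\gamma\ge0.41,\quad 4397\le M_Z\le4516\ {\rm MeV}.\end{aligned} \tag{20}$$

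The lower estimate in Eq. (16) shows that these limits are within 3% of the optimal ones at $\gamma=\gamma_0$.

**Table II.** Lower limits on the width of an isovector $D_1'\bar D^*$ pole, in MeV.

| $M_Z$ | 4409 | 4433 | 4452 |
|---|---|---|---|
| $\gamma\ge0.35$ | 162 | 173 | 182 |
| $\gamma\ge0.41$ | 187 | 200 | 211 |

We draw three consequences.

1. The states of Ref. [4] lie between 4409 and 4435 MeV and are bound by at most 26.4 MeV. Once the $D_1'$ decay is restored, any pole in this range is broader than 160 MeV. No change of the force inside 2 fm, including the $\sigma$ coupling and the cutoff, can avoid this.
2. The widths of 252–283 MeV found in Ref. [8], in a model with recoil and a different regulator, lie above these limits.
3. The central LHCb width of 174 MeV lies below the limits at 4452 MeV. Its uncertainty is still too large to exclude a P-wave $D_1'\bar D^*$ assignment.

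### B. Chiral vertex

Let $h\ge0.56$, so that $C\ge2.14\times10^{-6}\ {\rm MeV}^{-2}$. Assume that the regulator obeys $|1-F(r)|\le\lambda r$ with $\lambda=500$ MeV.

Suppose that $390\le E\le600$ MeV and $\Gamma\le100$ MeV. Equation (6) then gives

$$a\ge365.8\ {\rm MeV},\qquad b\le53.4\ {\rm MeV},\qquad\beta\le0.146,\qquad aR<2\pi .$$

In units of $Y=CaE^2\ge119$ MeV we find

$${\rm Re}(gk)=Ca\Big(E^2-\frac{\Gamma^2}4-2b^2\Big)\ge0.946\,Y,\qquad |g|\,a\le1.017\,Y,\qquad \lambda\,|{\rm Im}\,g|\le0.351\,Y .$$

For $r\le R$ we have

$$\frac{|e^{ikr}-1|^2}{r^2}=\frac{4e^{br}\sin^2(ar/2)+(e^{br}-1)^2}{r^2}\le a^2e^{3\beta^2}+\frac{(e^{bR}-1)^2}{R^2}\le(1.051\,a)^2 .$$

Writing $v=(e^{ikr}-1)/r+(1-F)/r$, we obtain $S_{\rm in}\le1.42\,Y$. Equation (12) gives $S_{\rm out}\le0.48\,Y$. Hence

$$w-\tfrac13S_{\rm in}\ge0.472\,Y-50\ {\rm MeV}>6\ {\rm MeV},\qquad w-\tfrac13S_{\rm out}>43\ {\rm MeV}.$$

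Theorem 1 applies, so every pole with $4407\le M_Z\le4616$ MeV has

$$\Gamma>100\ {\rm MeV}. \tag{21}$$

This number is not optimal. It shows that the absence of narrow poles does not depend on freezing the vertex.

## VI. Bottom analog and isoscalar partners

The heavy quark mass enters Theorem 1 only through the last term of Eq. (14), which decreases as $M_r$ grows. For the $B_1'\bar B^*$ system, Ref. [4] uses $q_0=407$ MeV and $h\ge0.56$, so $\gamma>0.35$. Its $Z_B$ states have $E$ between 391 and 405 MeV, measured from $2m_{B^*}$.

Equations (20) and (21) therefore give $\Gamma>160$ MeV for the fixed vertex and $\Gamma>100$ MeV for the chiral one. The smaller kinetic energy favours binding in the bottom system, but it cannot produce a narrow $B_1'\bar B^*$ state.

The isospin is essential. For $I=0$ one has $|\boldsymbol\tau_1\cdot\boldsymbol\tau_2|=3$, and the factor $1/3$ in Eq. (3) becomes 1. With the fixed vertex and $\eta=-1$, Eq. (15) reads

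$$\frac\Gamma2=\gamma\Big[a-\frac{e^{br_0}\sin ar_0}{r_0}\Big].$$

For small $r_0$ its solution is $\Gamma=\gamma k_0^3r_0^2/3+O(r_0^3)$. By Section IV B, suitable short-range forces then give arbitrarily narrow poles in the static limit.

For S-wave molecules these channels have the exotic quantum numbers $J^{PC}=0^{--},1^{-+}$ and the quantum numbers $2^{--}$. In each of them charge conjugation forbids a $D^*\bar D^*\pi$ final state with all particles in S-waves. Pion exchange is repulsive at short distance in these channels, so this is no prediction that such states exist. It shows that unitarity alone does not imply a bound like Eq. (17).

## VII. The recoil dependence

Theorem 1 uses the static limit. With exact three-body kinematics we can still bound the spectral density, which measures the content of a resonance on the real axis [7,19]. The argument is a resolvent estimate of the kind used in Kato's theory of smooth operators [20].

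Let $\mathcal H_2$ be the isovector $D_1'\bar D^*\oplus D^*\bar D_1'$ space. Let $\mathcal H_X$ contain any further states, such as tetraquarks or $\psi'\pi$, that do not couple directly to $D^*\bar D^*\pi$. The Hamiltonian is

$$H=\begin{pmatrix}H_s&B^\dagger\\ B&H_0\end{pmatrix}. \tag{22}$$

Here $H_s$ is an arbitrary self-adjoint operator on $\mathcal H_2\oplus\mathcal H_X$, and $H_0$ is the free three-body Hamiltonian with full recoil. The operator $B$ describes pion emission from either excited meson, with any vertex that makes $B$ bounded. In this section $E$ is the total energy.

For $\phi\in\mathcal H_2\oplus\mathcal H_X$, the two emission amplitudes factorize as

$$B\phi=\chi_1\otimes e_1+\chi_2\otimes e_2,\qquad e_j=\frac1{\sqrt3}\sum_a\tau^a_j\,|I=1\rangle\otimes|\pi^a\rangle .$$

The $\chi_j$ carry the momentum and spin dependence. The $e_j$ are unit vectors with $\langle e_1|e_2\rangle=1/3$.

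The positive operator $A=\epsilon/[(E-H_0)^2+\epsilon^2]$ does not act on isospin. The Schwarz inequality therefore gives

$$\langle B\phi|A|B\phi\rangle\ge\frac23\sum_{j=1}^2\langle\chi_j|A|\chi_j\rangle=\frac13\int d^3p\;\Gamma_\epsilon(E,p)\,|\phi_2(\mathbf p)|^2 . \tag{23}$$

In the last step the spectator momentum is conserved in each diagonal term. The function $\phi_2$ is the $\mathcal H_2$ component of $\phi$. The function $\Gamma_\epsilon$ is the Lorentzian average over energy of $\Gamma_{D_1'}(E,p)$, the off-shell $D_1'$ width when the spectator has momentum $p$. If this width depends on the polarization, we use its smallest eigenvalue and the last step becomes an inequality.

Let $f\in\mathcal H_2$ be normalized and supported in $p\le p_0$. Put $\phi=Gf$, where

$$G=\big[E+i\epsilon-H_s-B^\dagger(E+i\epsilon-H_0)^{-1}B\big]^{-1}$$

is the full resolvent projected on $\mathcal H_2\oplus\mathcal H_X$. The operator $H_s$ drops out of the imaginary part of $G^{-1}$, and so

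$$|\langle f|G|f\rangle|\ge-{\rm Im}\langle f|G|f\rangle=\epsilon\|\phi\|^2+\langle B\phi|A|B\phi\rangle\ge\frac13\inf_{p\le p_0}\Gamma_\epsilon\;|\langle f|G|f\rangle|^2 .$$

Thus $|\langle f|G|f\rangle|\le3/\inf_{p\le p_0}\Gamma_\epsilon$. Letting $\epsilon\to0$ in Stone's formula gives the second result.

**Theorem 2.** *Suppose that $\Gamma_{D_1'}(E,p)\ge\Gamma_{\min}>0$ for $p\le p_0$ and for $E$ in an open interval. Then, for every $H_s$, the spectral measure of $f$ is absolutely continuous in that interval, with density*

$$\rho_f(E)\le\frac3{\pi\Gamma_{\min}} . \tag{24}$$

Suppose that $\rho_f$ contains a Breit–Wigner peak of width $\Gamma_Z$ and weight $X$ above a nonnegative background. The height of the peak is $2X/(\pi\Gamma_Z)$, so

$$X\le\frac{3\,\Gamma_Z}{2\,\Gamma_{\min}} . \tag{25}$$

For a covariant S-wave vertex,

$$\Gamma_{D_1'}(E,p)=\Gamma(D_1')\,\frac{k_W}{k_R}\,\frac{m_{D_1'}^2}{W\sqrt{m_{D_1'}^2+p^2}}\Big(\frac{\omega_W}{\omega_R}\Big)^n,\qquad W^2=\Big(E-\sqrt{m_{D^*}^2+p^2}\Big)^2-p^2 .$$

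Here $k_W$ and $\omega_W$ are the pion momentum and energy in a $D^*\pi$ system of mass $W$, and the index $R$ refers to $W=m_{D_1'}$. The exponent is $n=0$ for the fixed vertex and $n=2$ for the chiral one. The width decreases with $p$.

Take $E=4433$ MeV and $p_0=400$ MeV, which is well above the binding momenta of Ref. [4]. With the averages of Ref. [16] we get $k_W=292$ MeV and $k_R=348$ MeV. Then $\Gamma_{\min}\approx266$ MeV for $n=0$ and $198$ MeV for $n=2$.

A peak with the original Belle width therefore has $X\le0.25$ or $X\le0.34$, respectively. It cannot be dominated by a loosely bound $D_1'\bar D^*$ component. For the present LHCb width, Eq. (25) gives no restriction.

## VIII. Conclusions

Reference [4] asked whether the width of the $D_1'$ obstructs the formation of isovector $D_1'\bar D^*$ molecules. We have shown that it excludes narrow ones. The earlier answers [6,8] were numerical and referred to particular potentials and quantum numbers. Theorem 1 covers every short-range force, every $J^P$ and both $G$ parities, to all orders in the width.

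For the fixed vertex the optimal bound is Eq. (17). It places any pole at 4433 MeV above 200 MeV in width for the measured $D_1'$ width, and it applies to the bottom analog as well. For the chiral vertex we obtained the weaker limit of 100 MeV.

The bounds on the pole position are proved in the static limit. With recoil we have proved only the spectral bound of Theorem 2. Both theorems assume isospin symmetry, treat the $D_1'$ as a single resonance, and omit $D^*\bar D^*$ rescattering in the three-body state. We have not constrained molecules built from the narrow $D_1(2420)$.

A more precise width of $Z^+(4430)$ would test its remaining P-wave $D_1'\bar D^*$ assignment against Eq. (20).
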